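\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fM}{\mathfrak{M}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\wW}{\mathcal{W}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\C}{\mathbb{C}^{\ast}}
\newcommand{\Dbc}{D^b_{\mathrm{coh}}}
\newcommand{\DT}{\mathcal{DT}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
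\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title[Derived equivalences on Enriques and bielliptic surfaces]
{Derived equivalences for moduli spaces on Enriques and bielliptic surfaces via window subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the derived category of a moduli space of Bridgeland stable objects of primitive class on an Enriques or bielliptic surface is independent of the generic stability condition. This establishes the D/K equivalence conjecture for the birational maps given by wall-crossing on these surfaces, in every dimension. Singular moduli spaces are allowed. As an application, every non-empty such moduli space of odd rank and fixed determinant on an Enriques surface is derived equivalent to a Hilbert scheme of points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

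\section{Introduction}

\subsection{Background}
The D/K equivalence conjecture of Bondal--Orlov and Kawamata~\cite{BO, Kaw} predicts that birational smooth projective varieties with numerically trivial canonical classes are derived equivalent. Bridgeland proved it in dimension three~\cite{Bri02}. Halpern-Leistner proved it for moduli spaces of sheaves on K3 surfaces~\cite{HL}, and the results of~\cite{MSYZ, DWZ} treat hyperk\"ahler varieties of $\mathrm{K3}^{[n]}$ type and of generalized Kummer type. These higher dimensional results concern holomorphic symplectic varieties.

Enriques and bielliptic surfaces are the minimal surfaces of Kodaira dimension zero which have no symplectic form. Moduli spaces on Enriques surfaces give Calabi--Yau manifolds of arbitrarily large dimension, either directly~\cite{Sac} or after an \'etale double cover~\cite{OS}. Yoshioka~\cite{Yos} showed that the moduli spaces of odd rank have the Hodge numbers of Hilbert schemes of points. Nuer--Yoshioka~\cite{NY}, and Beckmann~\cite{Bec} for generic Enriques surfaces, showed that wall-crossing preserves the birational type, and that the moduli spaces of odd rank are birational to Hilbert schemes.

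The purpose of this paper is to prove the derived equivalences predicted for these birational maps. To our knowledge they have not been established before. The moduli stack on a wall need not be smooth, even when the moduli spaces on both sides are, and its cotangent complex need not be self-dual. So neither the theorem for smooth stacks in~\cite{HLS} nor the theorem for self-dual stacks in~\cite{HL} applies as stated.

\subsection{Wall-crossing equivalences}
Let $S$ be an Enriques or bielliptic surface over $\mathbb{C}$, and let $N(S)$ be its numerical Grothendieck group. We write $\Stab^{\dag}(S)$ for the component of the space of numerical stability conditions which contains the geometric ones. Fix a primitive class $v\in N(S)$ and a connected component $P$ of $\Pic(S)$. For an Enriques surface, $P$ is a single line bundle. We call $\sigma$ \emph{$v$-generic} if its central charge does not vanish on $v$ and every $\sigma$-semistable object of class $v$ is stable.

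For such $\sigma$, let $\bM_{\sigma}(v,P)$ be the derived moduli space of $\sigma$-stable objects of class $v$ with determinant in $P$. It equals the classical moduli space $M_{\sigma}(v,P)$ whenever the latter has the expected dimension $1-\chi(v,v)$. It is smooth if $\omega_S^{\otimes \mathrm{rank}(v)}$ is non-trivial (Lemma~\ref{lem:smooth}). Our main result is as follows.

\begin{thm}\label{intro:main}\emph{(Theorem~\ref{thm:main})}
For any $v$-generic $\sigma,\tau\in\Stab^{\dag}(S)$, there is an equivalence
\[
\Dbc(\bM_{\sigma}(v,P))\stackrel{\sim}{\to}\Dbc(\bM_{\tau}(v,P)).
\]
\end{thm}

The surface is not assumed to be general, and the proof uses no classification of walls. In particular it covers totally semistable walls, where the two moduli spaces have no object in common.

The categorical input is Toda's window theorem~\cite{TodDT, TodTheta}, which builds on~\cite{HLS, HL}. It compares singular support quotients attached to the $(-1)$-shifted cotangent of a quasi-smooth stack. In general these quotients are not the derived categories of the moduli spaces on $S$, because a pair $(E,\theta\colon E\to E\otimes\omega_S)$ can be semistable while $E$ is unstable. We use the numerical triviality of $\omega_S$ twice:
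\begin{enumerate}
\item It makes the local models of the shifted cotangent symmetric, so that one window serves both sides of a wall (Lemma~\ref{lem:symmetric}).
\item It forces $\theta$ to preserve Harder--Narasimhan filtrations, so that the singular support quotients are the derived categories we want (Proposition~\ref{prop:pullback}).
\end{enumerate}

\subsection{Application: reduction to Hilbert schemes}
Combining Theorem~\ref{intro:main} with autoequivalences of an Enriques surface, we obtain a categorical form of the results of~\cite{Yos, NY, Bec}.

\begin{thm}\label{intro:hilb}\emph{(Theorem~\ref{thm:hilb})}
Let $S$ be an Enriques surface, let $v$ be primitive of odd rank, and let $\sigma\in\Stab^{\dag}(S)$ be $v$-generic. Suppose that $M_{\sigma}(v,L)$ is non-empty, of dimension $2n$. Then
\[
\Dbc(M_{\sigma}(v,L))\simeq\Dbc(\Hilb^n(S))\simeq\Dbc([S^n/\mathfrak{S}_n]).
\]
For $n\ge1$, the canonical double cover of $M_{\sigma}(v,L)$ is derived equivalent to the Calabi--Yau double cover of $\Hilb^n(S)$.
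\end{thm}

This includes the Gieseker moduli spaces of odd rank for generic polarizations. In even rank the same argument reduces $v$ to a class of rank zero. We do not claim that every minimal model of $M_{\sigma}(v,P)$ is a Bridgeland moduli space, and models which are not of this form are not treated here.

\subsection{Notation and convention}
We work over $\mathbb{C}$. The classical truncation of a derived stack $\fM$ is $\mM=t_0(\fM)$, and its tangent and cotangent complexes are $\mathbb{T}_{\fM}$ and $\mathbb{L}_{\fM}$. We set $\Theta=[\mathbb{A}^1/\C]$. Stability conditions are numerical and satisfy the support property. We write $\ext^i$ for $\dim\Ext^i$.

\section{Window subcategories for quasi-smooth stacks: review}

Throughout this section, $\fM$ is a quasi-smooth derived stack such that $\mM$ is of finite type, has affine diagonal, and has a good moduli space $\mM\to M$.

\subsection{Singular support quotients}
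Consider the truncated $(-1)$-shifted cotangent
\[
p\colon\nN=t_0\bigl(\Spec_{\fM}\mathrm{Sym}(\mathbb{T}_{\fM}[1])\bigr)\to\mM.
\]
An object of $\Dbc(\fM)$ has a singular support, which is a conical closed subset of $\nN$~\cite{AG}. For a conical open substack $\nN^{\circ}\subset\nN$, let $\DT(\nN^{\circ})$ be the Verdier quotient of $\Dbc(\fM)$ by the objects whose singular supports miss $\nN^{\circ}$. If $\fM^{\circ}\subset\fM$ is open, then restriction induces an equivalence~\cite[Lemma~3.2.9]{TodDT}
\begin{equation}\label{eq:localize}
\DT(p^{-1}(\mM^{\circ}))\stackrel{\sim}{\to}\Dbc(\fM^{\circ}).
\end{equation}

Let $\lL$ be a line bundle on $\fM$. A point $x$ of $\mM$ or $\nN$ is \emph{$\lL$-semistable} if, for every map $f$ from $\Theta$ to that stack with $f(1)\cong x$, the weight of $f^{\ast}\lL$ at $0$ is non-negative. We denote the semistable loci by $\mM^{\mathrm{ss}}(\lL)$ and $\nN^{\mathrm{ss}}(\lL)$. A class $b\in H^4(\mM,\mathbb{R})$ is \emph{positive definite} if its pull-back to $H^4(B\C,\mathbb{R})=\mathbb{R}$ is positive for every map $B\C\to\mM$ which is non-trivial on stabilizers.

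\subsection{Formal fibers}
For a closed point $y\in\mM$, let $G_y$ be its stabilizer, which is reductive. We set
\[
H^j_y=\mathcal{H}^j(\mathbb{T}_{\fM}|_y),\qquad V_y=H^0_y\oplus(H^1_y)^{\vee}.
\]
Let $\widehat{H}^0_y$ be the base change of $H^0_y$ to the completion of $H^0_y/\!\!/G_y$ at the origin. The following standard fact (cf.~\cite{HL}) is the hypothesis called the formal neighborhood theorem in~\cite{TodTheta}.

\begin{lem}\label{lem:formal}
The formal fiber of $\fM$ over the image of $y$ in $M$ is the quotient by $G_y$ of the derived zero locus of an equivariant map $\widehat{H}^0_y\to H^1_y$ vanishing at the origin.
\end{lem}

\begin{proof}
Put $G=G_y$. By~\cite[Theorem~4.12]{AHR}, after replacing $M$ by an affine \'etale neighborhood we have $\mM=[\Spec A/G]$, with $y$ a fixed point. Quasi-coherent sheaves on $\mM$ then have no higher cohomology, so the map $\mM\to BG$ extends to $\fM$. Thus $\fM=[\mathfrak{U}/G]$ with $\mathfrak{U}$ an affine derived scheme.

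Embed $\mathfrak{U}$ equivariantly in a representation $R$, sending $y$ to $0$. This is a quasi-smooth closed immersion. Let $N$ be the fiber of its normal bundle at $0$. As $G$ is reductive, we can lift $N^{\vee}$ equivariantly to the derived ideal of $\mathfrak{U}$. We obtain a map $s\colon R\to N$ and a morphism from $\mathfrak{U}$ to the derived zero locus of $s$. By Nakayama's lemma, this morphism is an isomorphism near $0$ on truncations and on conormal bundles. Hence it is an equivalence over a neighborhood of the origin of $R/\!\!/G$.

Write $N=N_1\oplus N_2$, with $N_1$ the image of $ds|_0$. The zero locus $Y$ of the $N_1$-component of $s$ is smooth at $0$, with tangent space $H^0_y$, and $N_2\cong H^1_y$. By Luna's slice theorem, the formal fiber of $Y\to Y/\!\!/G$ at $0$ is $\widehat{H}^0_y$. The $N_2$-component of $s$ is the required map.
\end{proof}

\subsection{The window theorem}
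We will use the following special case of Toda's results.

\begin{thm}\label{thm:window}\emph{(\cite[Theorems~1.1 and~1.2]{TodTheta}; see also \cite[Section~5]{TodDT})}
Let $\lL$ be a line bundle on $\fM$. Suppose that $\mM$ carries a positive definite class, and that the following hold at each closed point $y\in\mM$:
\begin{enumerate}
\item[(a)] The $G_y$-representation $V_y$ is self-dual.
\item[(b)] If a point of $V_y$ is semistable for the character $\lL|_y$ or its inverse, then its stabilizer acts trivially on $V_y$.
\end{enumerate}
Then there is a semiorthogonal summand $\wW\subset\Dbc(\fM)$ such that both quotient functors
\[
\DT(\nN^{\mathrm{ss}}(\lL))\longleftarrow\wW\longrightarrow\DT(\nN^{\mathrm{ss}}(\lL^{-1}))
\]
are equivalences.
\end{thm}

\begin{rmk}
In the notation of~\cite{TodTheta}, take $l=0$ and $l'=c_1(\lL)$. Theorem~1.1 there gives windows $\wW^{\pm}$ for the two semistable loci. The hypothesis of Theorem~1.2 concerns the $G_x$-representations
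\[
W_x=V_y/(\mathfrak{g}_y/\mathfrak{g}_x)
\]
at closed points $x\in\nN$, where $y$ is the closed point with the same image in $M$. Since $G_x$ and $G_y$ are reductive, their Lie algebras are self-dual. So $W_x$ is self-dual by \emph{(a)}, and the hypothesis holds with $\mathbb{U}_x=0$ for both signs of $l'$. Using the same auxiliary class $\overline{l}$ in both cases gives $\wW^-\subset\wW^+\subset\wW^-$. Condition \emph{(b)} is the genericity of the linearization used in the underlying local result~\cite{HLS}.
\end{rmk}

\section{Moduli stacks on Enriques and bielliptic surfaces}

From now on $S$ is an Enriques or bielliptic surface. Since $\omega_S$ is numerically trivial, tensoring with $\omega_S$ acts trivially on $N(S)$. By Serre duality, the Euler form $\chi$ is therefore symmetric. Since $p_g(S)=0$, the lattice $\Num(S)$ is $H^2(S,\mathbb{Z})$ modulo torsion. It follows that $\chi$ is unimodular on $N(S)$.

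\subsection{Stability conditions}
A stability condition $\sigma=(Z,\mathcal{P})$ is \emph{geometric} if all skyscraper sheaves are stable of the same phase. The geometric stability conditions form a connected set~\cite{Del}. It contains the stability conditions $\sigma_{B,H}$ obtained by tilting with respect to slope stability~\cite{Bri08, AB}.

\begin{lem}\label{lem:invariant}
The functor $-\otimes\omega_S$ fixes every point of $\Stab^{\dag}(S)$.
\end{lem}

\begin{proof}
The functor acts continuously on the Hausdorff space $\Stab(S)$. It commutes with the map $\sigma\mapsto Z$, which is a local homeomorphism~\cite{Bri07}. So its fixed locus is open and closed. It preserves slopes and slope semistability, so it fixes each $\sigma_{B,H}$.
\end{proof}

\subsection{Stacks of semistable objects}
Let $\sigma\in\Stab^{\dag}(S)$ satisfy $Z(v)\ne0$. We denote by $\fM_{\sigma}(v,P)$ the derived stack~\cite{TV} of $\sigma$-semistable objects of class $v$, of a fixed phase, with determinant in $P$. Different choices of phase are identified by even shifts. Using the action of $\mathbb{C}$ on $\Stab(S)$, we may normalize so that $Z(v)=i$ and the phase is $1/2$.

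We recall three standard facts.
\begin{enumerate}
\item[(M1)] The stack $\fM_{\sigma}(v,P)$ is open in the stack of perfect complexes. Its truncation is of finite type and has affine diagonal. If $Z$ takes values in $\mathbb{Q}+i\mathbb{Q}$, then the truncation has a proper good moduli space, and its closed points are the polystable objects. See~\cite{Tod08, PT} and~\cite[Section~7]{AHLH}.

\item[(M2)] Let $\sigma_0=(Z_0,\mathcal{P}_0)$ satisfy $Z_0(v)=i$. Put $\aA=\mathcal{P}_0(1/2)$, an abelian category of finite length. The set $\Lambda(\sigma_0)\subset N(S)$ of classes of non-zero proper subobjects of objects of $\aA$ of class $v$ is finite. Let $\sigma=(Z,\mathcal{P})$ be sufficiently close to $\sigma_0$, with $Z(v)=i$. Then an object $E$ of class $v$ is $\sigma$-semistable of phase $1/2$ if and only if $E\in\aA$ and
\[
\Real Z(E')\ge0\quad\text{for all }0\ne E'\subsetneq E\text{ in }\aA.
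\]
Stability corresponds to strict inequalities. See~\cite[Section~9]{Bri08} and~\cite{BM}.

\item[(M3)] For a class of positive rank and an ample divisor $H$, there is a geometric stability condition whose (semi)stable objects of that class are, up to shift, the $H$-Gieseker (semi)stable sheaves. See~\cite[Section~14]{Bri08} and~\cite{LQ}.
\end{enumerate}
Each $w\in\Lambda(\sigma_0)$ satisfies $0<\Imag Z_0(w)<1$. As $v$ is primitive, this gives
\begin{equation}\label{eq:notprop}
\Lambda(\sigma_0)\cap\mathbb{Q}v=\emptyset.
\end{equation}

\begin{lem}\label{lem:qsmooth}
The derived stack $\fM_{\sigma}(v,P)$ is quasi-smooth.
\end{lem}

\begin{proof}
Its tangent complex at $E$ is $\mathbf{R}\Hom(E,E)[1]$. By Lemma~\ref{lem:invariant}, the objects $E$ and $E\otimes\omega_S$ are semistable of the same phase. Hence $\Ext^j(E,E)=0$ for $j<0$, and
\[
\Ext^j(E,E)=\Ext^{2-j}(E,E\otimes\omega_S)^{\vee}=0\quad\text{for }j>2.\qedhere
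\]
\end{proof}

Let $\eE$ be the universal object on $\fM_{\sigma}(v,P)\times S$, and let $q$ be the first projection. For $u\in K(S)$ we have the line bundle
\[
\lambda(u)=\det\mathbf{R}q_{\ast}(\eE\otimes u).
\]
Scalar automorphisms act on it with weight $\chi(v\otimes u)$.

\subsection{Moduli spaces for generic stability conditions}
Suppose that $\sigma$ is $v$-generic, so that all automorphisms are scalars. Since $v$ is primitive and $\chi$ is unimodular, some $\lambda(u)$ has weight one. Its associated $\C$-torsor is a quasi-smooth derived algebraic space $\bM_{\sigma}(v,P)$, and
\begin{equation}\label{eq:gerbe}
\fM_{\sigma}(v,P)\simeq\bM_{\sigma}(v,P)\times B\C.
\end{equation}
Thus $\Dbc(\bM_{\sigma}(v,P))$ is the summand of $\Dbc(\fM_{\sigma}(v,P))$ on which scalars act with weight zero. The truncation of $\bM_{\sigma}(v,P)$ is the usual moduli space $M_{\sigma}(v,P)$.

\begin{lem}\label{lem:smooth}
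If $M_{\sigma}(v,P)$ has dimension $1-\chi(v,v)$, then it is a local complete intersection and equals $\bM_{\sigma}(v,P)$. If $\omega_S^{\otimes\mathrm{rank}(v)}\not\cong\oO_S$, then $\bM_{\sigma}(v,P)$ is smooth of this dimension.
\end{lem}

\begin{proof}
The virtual dimension is $1-\chi(v,v)$. A derived zero locus of the expected dimension is cut out by a regular sequence, which gives the first claim. The obstruction space at $E$ is $\Hom(E,E\otimes\omega_S)^{\vee}$. Both objects are stable of the same phase, so it vanishes unless $E\cong E\otimes\omega_S$. Taking determinants excludes this under the second hypothesis.
\end{proof}

\section{Derived equivalences under wall-crossing}

In this section we prove Theorem~\ref{intro:main}. We first treat a single wall.

\subsection{Numerical data on a wall}\label{subsec:wall}
Let $\sigma_0\in\Stab^{\dag}(S)$ have central charge $Z_0$ with values in $\mathbb{Q}+i\mathbb{Q}$ and $Z_0(v)=i$. Let $\aA$ be as in (M2). Choose a homomorphism $\zeta\colon N(S)\to\mathbb{Z}$ such that
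\begin{equation}\label{eq:zeta}
\zeta(v)=0,\qquad\zeta(w)\ne0\quad\text{for all }w\in\Lambda(\sigma_0).
\end{equation}
Such homomorphisms exist by \eqref{eq:notprop}. Let $\sigma_{\pm}$ be the deformations of $\sigma_0$ with central charges $Z_0\pm\varepsilon\zeta$, for $0<\varepsilon\ll1$. They are $v$-generic by (M2). We write
\[
\fM=\fM_{\sigma_0}(v,P),\qquad\fM_{\pm}=\fM_{\sigma_{\pm}}(v,P)\subset\fM.
\]
By (M1) and Lemma~\ref{lem:qsmooth}, the stack $\fM$ satisfies the standing assumptions of Section~2.

Choose $u\in K(S)$ and $u'\in K(S)_{\mathbb{Q}}$ with $\chi(-\otimes u)=\zeta$ and $\chi(-\otimes u')=\Imag Z_0$. We set
\[
\lL=\lambda(u),\qquad b=2\ch_2(\mathbf{R}q_{\ast}(\eE\otimes u'))\in H^4(\mM,\mathbb{Q}).
\]

\begin{lem}\label{lem:numerical}
The class $b$ is positive definite, and $\mM^{\mathrm{ss}}(\lL^{\pm1})=\mM_{\pm}$.
\end{lem}

\begin{proof}
A map $B\C\to\mM$ is a graded object $\bigoplus_jF_j$ with $F_j\in\aA$. The pull-back of $b$ is $\sum_jj^2\Imag Z_0(F_j)$. This is positive unless $F_j=0$ for all $j\ne0$.

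By the Rees construction, a map $f\colon\Theta\to\mM$ with $f(1)=E$ is a sequence $\cdots\to E_{j+1}\to E_j\to\cdots$ which is $0$ for $j\gg0$ and $E$ for $j\ll0$, and whose cones $F_j$ lie in $\aA$. In other words, it is a filtration of $E$ by subobjects in $\aA$. Since $\zeta(E)=0$, the weight of $f^{\ast}\lL$ at $0$ is
\begin{equation}\label{eq:weight}
\sum_jj\,\zeta(F_j)=\sum_j\zeta(E_j).
\end{equation}
So $E$ is $\lL^{\pm1}$-semistable if and only if $\pm\zeta(E')\ge0$ for all $E'\subset E$ in $\aA$. As $\Real Z_0$ vanishes on $\aA$, this is $\sigma_{\pm}$-semistability by (M2).
\end{proof}

\subsection{Semistable loci of the $(-1)$-shifted cotangent}
By Grothendieck--Serre duality, we have
\[
\mathbb{L}_{\fM}[-1]\cong\bigl(\mathbf{R}q_{\ast}\mathbf{R}\mathcal{H}om(\eE,\eE)[2]\bigr)^{\vee}
\cong\mathbf{R}q_{\ast}\mathbf{R}\mathcal{H}om(\eE,\eE\otimes\omega_S).
\]
Let $T$ be a classical stack and let $T\to\mM$ be given by a family $\eE_T$. Then a lift $T\to\nN$ is a morphism $\eE_T\to\eE_T\otimes\omega_S$. In particular, the points of $\nN$ are pairs $(E,\theta)$ with $\theta\colon E\to E\otimes\omega_S$.

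\begin{prop}\label{prop:pullback}
We have $\nN^{\mathrm{ss}}(\lL^{\pm1})=p^{-1}(\mM_{\pm})$. Consequently, restriction gives equivalences
\[
\DT(\nN^{\mathrm{ss}}(\lL^{\pm1}))\stackrel{\sim}{\to}\Dbc(\fM_{\pm}).
\]
\end{prop}

\begin{proof}
After replacing $\zeta$ by $-\zeta$ if necessary, it suffices to treat the positive sign. A map $\Theta\to\nN$ projects to a map $\Theta\to\mM$ with the same weight. So Lemma~\ref{lem:numerical} gives $p^{-1}(\mM_+)\subset\nN^{\mathrm{ss}}(\lL)$.

Conversely, let $(E,\theta)\in\nN$ with $E\notin\mM_+$. Consider the slope function
\[
\mu=-\zeta/\Imag Z_0
\]
on $\aA$. Since $\aA$ has finite length, Harder--Narasimhan filtrations exist. We have $\mu(E)=0$, and $E$ has a subobject of positive slope. Let $E'\subset E$ be the maximal destabilizing subobject. Then $\zeta(E')<0$, and every Harder--Narasimhan factor of $E/E'$ has slope smaller than $\mu(E')$.

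By Lemma~\ref{lem:invariant}, tensoring with $\omega_S$ is an exact autoequivalence of $\aA$, and it preserves $\mu$. So the Harder--Narasimhan factors of $(E/E')\otimes\omega_S$ also have slopes smaller than $\mu(E')$. Therefore
\[
\Hom(E',(E/E')\otimes\omega_S)=0,
\]
and $\theta$ maps $E'$ into $E'\otimes\omega_S$.

Filter $E$ by $E_2=0$, $E_1=E'$ and $E_0=E$. We have just shown that $\theta$ is a morphism of filtered objects in $\aA$. The Rees construction extends it to a morphism $\eE_{\Theta}\to\eE_{\Theta}\otimes\omega_S$. This is a map $\Theta\to\nN$ sending $1$ to $(E,\theta)$. By \eqref{eq:weight} its weight is $\zeta(E')<0$, so $(E,\theta)$ is unstable.

The last assertion follows from \eqref{eq:localize}.
\end{proof}

\subsection{Symmetry of the local models}
A closed point $y\in\mM$ is a polystable object
\[
E=\bigoplus_{j=1}^kA_j\otimes U_j.
\]
Here the $A_j$ are pairwise non-isomorphic simple objects of $\aA$, and the $U_j$ are non-zero vector spaces. We have $G_y=\prod_j\mathrm{GL}(U_j)$. The computation below is the one used for one dimensional sheaves in~\cite{TodDT}.

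\begin{lem}\label{lem:symmetric}
Conditions \emph{(a)} and \emph{(b)} of Theorem~\ref{thm:window} hold at $y$.
\end{lem}

\begin{proof}
As a $G_y$-representation,
\[
V_y=\Ext^1(E,E)\oplus\Ext^2(E,E)^{\vee}
=\bigoplus_{j,m}\Hom(U_j,U_m)^{\oplus a_{jm}},
\]
where $a_{jm}=\ext^1(A_j,A_m)+\ext^2(A_m,A_j)$. As in Lemma~\ref{lem:qsmooth}, the Ext groups between objects of $\aA$ lie in degrees $0,1,2$. Since $\dim\Hom(A_j,A_m)=\delta_{jm}$, we obtain
\[
a_{jm}-a_{mj}=\chi(A_m,A_j)-\chi(A_j,A_m)=0.
\]
This proves (a).

Regard $V_y$ as the space of representations, of dimension vector $d=(\dim U_j)_j$, of the quiver with $a_{jm}$ arrows from $j$ to $m$. The character $\lL|_y$ is $\bigotimes_j(\det U_j)^{\zeta(A_j)}$. If $0\le d'\le d$ and $d'\ne0,d$, then $\bigoplus_jA_j^{\oplus d'_j}$ is a non-zero proper subobject of $E$. By \eqref{eq:zeta},
\[
\sum_jd'_j\,\zeta(A_j)\ne0.
\]
By King's criterion~\cite{Kin}, a representation which is semistable for $\lL|_y$ or its inverse is therefore stable. Its stabilizer consists of scalars, which act trivially on $V_y$. This proves (b).
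\end{proof}

\subsection{The equivalences}

\begin{thm}\label{thm:wall}
In the setting of Subsection~\ref{subsec:wall}, there is an equivalence
\[
\Dbc(\bM_{\sigma_+}(v,P))\stackrel{\sim}{\to}\Dbc(\bM_{\sigma_-}(v,P)).
\]
It commutes with restriction to the common open subspace of $\sigma_0$-stable objects.
\end{thm}

\begin{proof}
Theorem~\ref{thm:window} applies to $(\fM,\lL)$ by Lemmas~\ref{lem:numerical} and~\ref{lem:symmetric}. Together with Proposition~\ref{prop:pullback}, it gives a semiorthogonal summand $\wW\subset\Dbc(\fM)$ for which both restriction functors
\[
r_{\pm}\colon\wW\to\Dbc(\fM_{\pm})
\]
are equivalences.

The category $\Dbc(\fM)$ is the direct sum of its weight subcategories for scalar automorphisms. Since $\wW$ is closed under direct summands, it inherits this decomposition, and $r_{\pm}$ preserve weights. By \eqref{eq:gerbe}, the weight zero part of $r_-\circ r_+^{-1}$ is the required equivalence. The last assertion holds because $r_+$ and $r_-$ are restrictions from the same stack.
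\end{proof}

\begin{thm}\label{thm:main}
For any $v$-generic $\sigma,\tau\in\Stab^{\dag}(S)$, the categories $\Dbc(\bM_{\sigma}(v,P))$ and $\Dbc(\bM_{\tau}(v,P))$ are equivalent.
\end{thm}

\begin{proof}
The locus $\{Z(v)\ne0\}$ is the complement of a complex hypersurface in $\Stab^{\dag}(S)$, so it is connected. Take a point $\sigma_1$ of it and normalize to $Z(v)=i$ near $\sigma_1$. By \eqref{eq:notprop}, the equations
\[
\Real Z(w)=0,\qquad w\in\Lambda(\sigma_1),
\]
define finitely many rational hyperplanes in this normalized slice. They divide a small convex neighborhood of $\sigma_1$ into chambers. By (M2), each chamber consists of $v$-generic stability conditions with the same moduli space. In particular the $v$-generic stability conditions are dense. It therefore suffices to prove the theorem for $\sigma$ and $\tau$ in such a neighborhood.

For $v$-generic $\sigma$ the set $\Lambda(\sigma)$ is empty. By (M2), a small perturbation of $\sigma$ does not change the moduli space. So we may assume that $\sigma$ and $\tau$ lie in chambers, and then that these chambers have a common facet.

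Choose a point $\sigma_0$ with rational central charge in the relative interior of this facet. Choose $\zeta$ satisfying \eqref{eq:zeta} and transverse to the facet. Then $\sigma_+$ and $\sigma_-$ lie in the two chambers, and Theorem~\ref{thm:wall} applies.
\end{proof}

\section{Reduction to Hilbert schemes on Enriques surfaces}

In this section $S$ is an Enriques surface. We identify $N(S)$ with
\[
\{(r,c,s)\in\mathbb{Z}\oplus\Num(S)\oplus\mathbb{Z}:r\equiv s\bmod 2\}
\]
by sending $E$ to $(\mathrm{rank}\,E,\ c_1(E),\ \mathrm{rank}\,E+2\ch_2(E))$. Riemann--Roch gives
\[
\chi(E)=(r+s)/2,\qquad\chi(E,E)=rs-c^2.
\]

\subsection{Autoequivalences}
The functor
\[
T(E)=\mathrm{Cone}\Bigl(\bigl(\mathbf{R}\Gamma(E)\otimes\oO_S\bigr)\oplus\bigl(\mathbf{R}\Gamma(E\otimes\omega_S)\otimes\omega_S\bigr)\to E\Bigr)
\]
is an autoequivalence of $\Dbc(S)$. It is induced by the spherical twist along the structure sheaf of the K3 cover~\cite{Yos, KS}. Let $\Gamma$ be the group generated by $T$, the shift, and tensor products with line bundles. On $N(S)$ we have
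\begin{align*}
T\colon(r,c,s)&\mapsto(-s,c,-r),\\
\otimes\oO_S(D)\colon(r,c,s)&\mapsto(r,\ c+rD,\ s+2c\cdot D+rD^2).
\end{align*}
Since $\det T(E)\cong\det E\otimes\omega_S^{-\chi(E)}$, an element of $\Gamma$ takes objects of fixed class and determinant to objects of fixed class and determinant.

\begin{lem}\label{lem:preserve}
The group $\Gamma$ preserves $\Stab^{\dag}(S)$.
\end{lem}

\begin{proof}
Shifts and line bundles preserve geometric stability conditions, so it remains to consider $T$. For $x\in S$, we have $T(\oO_x)=K_x[1]$, where
\[
K_x=\ker(\oO_S\oplus\omega_S\to\oO_x)
\]
and both components of the map are non-zero. This sheaf has rank two, slope zero and $\chi(K_x)=1$.

We claim that $K_x$ is Gieseker stable. A rank one subsheaf $F\subset K_x$ of non-negative slope embeds in $\oO_S$ or $\omega_S$, with zero dimensional cokernel. If the cokernel were zero, then $F$ would be one of the two summands of $\oO_S\oplus\omega_S$, because $H^0(\omega_S)=0$. Neither summand lies in $K_x$. So $\chi(F)\le0<\chi(K_x)/2$, which proves the claim.

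By (M3), all the $K_x$ are stable of the same phase for some geometric $\sigma$. Then $T^{-1}\sigma$ is geometric too, so $T$ preserves the component $\Stab^{\dag}(S)$.
\end{proof}

The reduction of the rank by these operations goes back to Yoshioka~\cite{Yos}. We include a proof of the statement we need.

\begin{lem}\label{lem:lattice}
The $\Gamma$-orbit of a primitive class contains a class of rank one if its rank is odd, and a class of rank zero if its rank is even.
\end{lem}

\begin{proof}
The generators of $\Gamma$ preserve the parity of the rank. Choose $(r,c,s)$ in the orbit with $r\ge0$ minimal, and suppose that $r\ge2$. Applying $T$, we see that the last coordinate of every class in the orbit has absolute value at least $r$.

Let $e\in\Num(S)$ be primitive and isotropic. By unimodularity, a twist by a line bundle arranges that $a=c\cdot e$ satisfies $|a|\le r/2$. Twisting further by $ke$ changes $s$ by $2ka$. If $a\ne0$, we can thus arrange $|s|\le|a|<r$, which is impossible. Since twists preserve $c$ modulo $r$, we conclude that $r$ divides $c\cdot e$.

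Write $\Num(S)=U\oplus E_8(-1)$, with standard basis $e_1,e_2$ of the hyperbolic plane $U$. The primitive isotropic vectors
\[
e_1,\qquad e_2,\qquad e_1-\tfrac12\xi^2e_2+\xi\quad(\xi\in E_8(-1))
\]
generate $\Num(S)$. Hence $c\in r\Num(S)$, and after a twist we have $c=0$.

Now twist by $D=e_1+ke_2$ to obtain $(r,rD,s+2kr)$, choosing $k$ with $|s+2kr|\le r$. Equality must hold. The class is then $r(1,D,\pm1)$, which contradicts primitivity.
\end{proof}

\subsection{Derived categories of the moduli spaces}

\begin{thm}\label{thm:hilb}
Let $v\in N(S)$ be primitive, let $\sigma\in\Stab^{\dag}(S)$ be $v$-generic, and suppose that $M_{\sigma}(v,L)\ne\emptyset$.
\begin{enumerate}
\item If $v$ has odd rank and $2n=1-\chi(v,v)$, then
\[
\Dbc(M_{\sigma}(v,L))\simeq\Dbc(\Hilb^n(S))\simeq\Dbc([S^n/\mathfrak{S}_n]).
\]
For $n\ge1$, the canonical covers of $M_{\sigma}(v,L)$ and $\Hilb^n(S)$ have degree two and are derived equivalent.
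\item If $v$ has even rank, then there are a primitive class $v'$ of rank zero with $\chi(v',v')=\chi(v,v)$, and a line bundle $L'$, such that
\[
\Dbc(\bM_{\sigma}(v,L))\simeq\Dbc(\bM_{\tau}(v',L'))
\]
for every $v'$-generic $\tau\in\Stab^{\dag}(S)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:lattice}, there is $\Phi\in\Gamma$ such that $v'=\Phi(v)$ has rank one or zero. It induces an equivalence
\[
\fM_{\sigma}(v,L)\simeq\fM_{\Phi\sigma}(v',L')
\]
for some $L'$, compatible with scalar automorphisms. By Lemma~\ref{lem:preserve}, we have $\Phi\sigma\in\Stab^{\dag}(S)$. Theorem~\ref{thm:main} allows us to replace $\Phi\sigma$ by any $v'$-generic $\tau\in\Stab^{\dag}(S)$ without changing the derived category. This proves (2).

In case (1), the derived moduli spaces are smooth by Lemma~\ref{lem:smooth}. Choose $\tau$ as in (M3). Torsion-free sheaves of rank one with determinant $L'$ are the twists by $L'$ of ideal sheaves of finite subschemes, so $M_{\tau}(v',L')\cong\Hilb^n(S)$. This gives the first equivalence. The second is the McKay correspondence~\cite{BKR, Hai}.

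Finally, $M_{\sigma}(v,L)$ is projective~\cite{Nue, NY}. For $n\ge1$, the canonical bundle of $\Hilb^n(S)$ has order two, and the associated cover is Calabi--Yau~\cite{OS}. An equivalence between smooth projective varieties preserves the order of the canonical bundle, and it lifts to the canonical covers when this order is finite~\cite{BrM}. The last assertion of (1) follows.
\end{proof}

\begin{thebibliography}{MSYZ}

\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020).

\bibitem[AHLH]{AHLH} J.~Alper, D.~Halpern-Leistner and J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023).

\bibitem[AB]{AB} D.~Arcara and A.~Bertram, \emph{Bridgeland-stable moduli spaces for $K$-trivial surfaces}, J. Eur. Math. Soc. \textbf{15} (2013).

\bibitem[AG]{AG} D.~Arinkin and D.~Gaitsgory, \emph{Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. \textbf{21} (2015).

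\bibitem[BM]{BM} A.~Bayer and E.~Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem[Bec]{Bec} T.~Beckmann, \emph{Birational geometry of moduli spaces of stable objects on Enriques surfaces}, Selecta Math. \textbf{26} (2020).

\bibitem[BO]{BO} A.~Bondal and D.~Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem[Bri02]{Bri02} T.~Bridgeland, \emph{Flops and derived categories}, Invent. Math. \textbf{147} (2002).

\bibitem[Bri07]{Bri07} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. \textbf{166} (2007).

\bibitem[Bri08]{Bri08} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008).

\bibitem[BKR]{BKR} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001).

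\bibitem[BrM]{BrM} T.~Bridgeland and A.~Maciocia, \emph{Fourier--Mukai transforms for quotient varieties}, J. Geom. Phys. \textbf{122} (2017).

\bibitem[Del]{Del} H.~Dell, \emph{Stability conditions on free abelian quotients}, arXiv:2307.00815.

\bibitem[DWZ]{DWZ} W.~Donovan, C.~Wang and N.~Zhang, \emph{D-equivalence conjecture for hyperk\"ahler varieties of generalized Kummer type}, arXiv:2611.04118.

\bibitem[Hai]{Hai} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{Derived $\Theta$-stratifications and the $D$-equivalence conjecture}, arXiv:2010.01127.

\bibitem[HLS]{HLS} D.~Halpern-Leistner and S.~V.~Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem[Kaw]{Kaw} Y.~Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J. Differential Geom. \textbf{61} (2002).

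\bibitem[Kin]{Kin} A.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. \textbf{45} (1994).

\bibitem[KS]{KS} A.~Krug and P.~Sosna, \emph{On the derived category of the Hilbert scheme of points on an Enriques surface}, Selecta Math. \textbf{21} (2015).

\bibitem[LQ]{LQ} J.~Lo and Z.~Qin, \emph{Mini-walls for Bridgeland stability conditions on the derived category of sheaves over surfaces}, Asian J. Math. \textbf{18} (2014).

\bibitem[MSYZ]{MSYZ} D.~Maulik, J.~Shen, Q.~Yin and R.~Zhang, \emph{The $D$-equivalence conjecture for hyper-K\"ahler varieties via hyperholomorphic bundles}, Invent. Math. (2025).

\bibitem[Nue]{Nue} H.~Nuer, \emph{Projectivity and birational geometry of Bridgeland moduli spaces on an Enriques surface}, Proc. Lond. Math. Soc. \textbf{113} (2016).

\bibitem[NY]{NY} H.~Nuer and K.~Yoshioka, \emph{MMP via wall-crossing for moduli spaces of stable sheaves on an Enriques surface}, Adv. Math. \textbf{372} (2020).

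\bibitem[OS]{OS} K.~Oguiso and S.~Schr\"oer, \emph{Enriques manifolds}, J. Reine Angew. Math. \textbf{661} (2011).

\bibitem[PT]{PT} D.~Piyaratne and Y.~Toda, \emph{Moduli of Bridgeland semistable objects on 3-folds and Donaldson--Thomas invariants}, J. Reine Angew. Math. \textbf{747} (2019).

\bibitem[Sac]{Sac} G.~Sacc\`a, \emph{Relative compactified Jacobians of linear systems on Enriques surfaces}, Trans. Amer. Math. Soc. \textbf{371} (2019).

\bibitem[Tod08]{Tod08} Y.~Toda, \emph{Moduli stacks and invariants of semistable objects on K3 surfaces}, Adv. Math. \textbf{217} (2008).

\bibitem[Toda]{TodDT} Y.~Toda, \emph{Categorical Donaldson--Thomas theory for local surfaces}, arXiv:1907.09076 (numbering of the 2021 version).

\bibitem[Todb]{TodTheta} Y.~Toda, \emph{Semiorthogonal decompositions for categorical Donaldson--Thomas theory via $\Theta$-stratifications}, arXiv preprint, June 2021.

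\bibitem[TV]{TV} B.~To\"en and M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{40} (2007).

\bibitem[Yos]{Yos} K.~Yoshioka, \emph{Twisted stability and Fourier--Mukai transform I}, Compositio Math. \textbf{138} (2003).

\end{thebibliography}
\end{document}
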